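# Slow cooling through the dynamical transition of a glassy system with level-crossing states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the infinitely slow cooling of the spherical multi-$p$-spin model, from infinite temperature through its discontinuous dynamical transition. Without an aging ansatz, we prove that the energy falls at least to an explicit curve. This curve is obtained by equilibrating down to $T_d$ and then following the soft modes of the Hessian at constant complexity. The proof requires a convexity condition, satisfied by every mixture of degrees between 3 and 8. For each non-pure model satisfying it, the curve lies strictly below the threshold energy at all $T<T_d$. The main step is a bound on the complexity of the states that the dynamics can reach, which we combine with the second law.

---

A glass remembers how it was made, and its energy depends on the way the temperature was lowered. For optimization this raises a basic question: how low does simulated annealing go when it is slow, but not slow enough to cross extensive barriers? In the single-$p$-spin spherical model the answer is the threshold energy [2], as proved at low temperature by Sellke [3].

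Capone, Castellani, Giardina and Ricci-Tersenghi [1] argued that in a mixture of interactions a slow cooling ends below the threshold. They assumed that the cooling equilibrates down to $T_d$, replaced the rest of the schedule by a sudden quench, and used the one-step aging ansatz of Ref. [4]. It was later found that, for states prepared near $T_d$, the solution confined to the state disappears at low temperature [5]. That approach therefore gives no value for the final energy.

Numerical solutions of the dynamical equations do reach sub-threshold energies, both in two-step quenches [6] and in annealing [7]. They also show memory effects absent from the standard ansatz [8]. Lang, Citro, Leuzzi and Ricci-Tersenghi [9] have recently predicted the asymptotic energies of a direct quench. On the rigorous side, annealing is known to equilibrate down to a temperature above $T_d$ [10]. The energy $E_{\rm alg}=-\int_0^1\sqrt{f''}$, where $f$ is the correlator of the Hamiltonian, is reached by Subag's Hessian descent [11], and in even models no stable algorithm does better [12]. To our knowledge, no explicit performance guarantee was available for a cooling through the discontinuous transition of a mixed model.

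Here we prove one at every temperature. As $T\to0$ it reads

$$
E\;\le\;-\frac{f(q_d)+(1-q_d)f'(q_d)}{T_d}-\int_{q_d}^1\sqrt{f''(q)}\,dq , \tag{1}
$$

where $q_d$ is the plateau overlap at $T_d$. The curve is a version of the iso-complexity rule of Montanari and Ricci-Tersenghi [13], in which only dynamically reachable states are counted. We prove that the cooling does at least this well. We give conditions for equality, but we do not prove that they hold in mixed models.

Section I defines the model and states the result. Section II describes the states visited by a slow dynamics. Section III bounds their complexity, with one computation deferred to the Appendix. Section IV proves the result and compares it with the threshold, and Section V concludes.

## I. The model

Write $\langle x,y\rangle=x\cdot y/N$ and $\|x\|^2=\langle x,x\rangle$. We work with minus the Hamiltonian, $H=-\mathcal H$, a centered Gaussian polynomial on $\mathbb R^N$ with

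$$
\mathbb E\,H(x)H(y)=Nf(\langle x,y\rangle),\qquad f(q)=\tfrac12\sum_{p=3}^{p_{\max}}c_p^2q^p .
$$

The configuration starts uniformly on the sphere $\|x\|=1$. It evolves by Langevin dynamics, with generator $L=\Delta_{\rm sp}+\beta_t\nabla H\cdot\nabla_{\rm sp}$. This is the dynamics of Ref. [1] up to a change of time.

A *cooling of rate $\gamma$* is a schedule with $\beta_0=0$ and $0\le\dot\beta_t\le\gamma$, which reaches a final value $\beta_f$ and stays there. The limit $N\to\infty$ is always taken first. Let $\rho_t$ be the density of $x_t$ given $H$, relative to the uniform measure, and set

$$
U(t)=-E(t)=\lim\tfrac1N\mathbb E\,H(x_t),\qquad S(t)=-\lim\tfrac1N\mathbb E\log\rho_t(x_t).
$$

For the entropy we pass to a subsequence of $N$ if necessary (Section II B).

The dynamical temperature is given by $T_d^2=\max_q(1-q)f'(q)/q$, attained at $q_d$. Stationarity gives $f''(q_d)(1-q_d)^2=T_d^2$ and $1/(1-q_d)=q_df''(q_d)/f'(q_d)\ge2$, so $q_d\ge\frac12$. Define

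$$
\chi(q)=f''(q)^{-1/2},\qquad \zeta=-\chi',\qquad G_\beta(q)=\frac1{1-q}-\beta^2f'(q).
$$

Our only assumption is

**(C)** $\chi$ is convex on $[q_d,1]$.

Convexity means $3(f''')^2\ge2f''f''''$. Averaging $k=p-2$ with weights proportional to the terms of $f''$, this becomes $3\bar k^2+2\bar k-2\overline{k^2}\ge0$. If $1\le k\le6$, then $\overline{k^2}\le7\bar k-6$, and the left side is at least $3(\bar k-2)^2$. Thus (C) holds for all mixtures of degrees 3 to 8, including the models of Refs. [1,6].

By the definition of $T_d$,

$$
G_\beta(q)-1\ \ge\ (1-\beta^2/\beta_d^2)\,\frac q{1-q}, \tag{2}
$$

with equality at $q_d$. Hence $G_{\beta_d}''(q_d)\ge0$, which is equivalent to $\zeta(q_d)\le\beta_d$. Together with (C), this makes $\chi(q)/(1-q)$ increase from $\beta_d$ to infinity on $[q_d,1)$. For $\beta\ge\beta_d$, the marginality condition $f''(q)(1-q)^2=T^2$ therefore has a unique solution $q_m(\beta)\in[q_d,1)$.

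We now define the reference curve. Let

$$
V(q)=f(1)-f(q)-(1-q)f'(q),\qquad h_d=\beta_d\,[f(q_d)+(1-q_d)f'(q_d)],
$$

$$
h_c(q)=h_d+\int_{q_d}^q\sqrt{f''},\qquad \Sigma_d=-\tfrac12\log(1-q_d)-\tfrac12\beta_dh_d .
$$

Here $\Sigma_d$ is the equilibrium complexity at $T_d$. For $\beta\le\beta_d$ set $U_c=\beta f(1)$ and $S_c=-\beta^2f(1)/2$. For $\beta\ge\beta_d$ set

$$
U_c=h_c(q_m)+\beta V(q_m),\qquad S_c=\Sigma_d+\tfrac12\log(1-q_m)-\tfrac12\beta^2V(q_m). \tag{3}
$$

Both functions are continuous at $\beta_d$. By marginality, both expressions in (3) are stationary in $q$ at $q_m$. It follows that

$$
\beta U_c+S_c=\int_0^\beta U_c . \tag{4}
$$

**Theorem.** *Assume (C), and fix $\beta_f>\beta_d$ and $\epsilon>0$. There are $\gamma_0>0$ and $t_0<\infty$ such that the following holds for every cooling of rate $\gamma\le\gamma_0$, with $\Delta=U(t)-U_c(\beta_t)$.*

*(i) As long as $\beta_t\le\beta_d$, one has $|\Delta|\le\epsilon$.*

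*(ii) At all later times, except on a bounded set of total length at most $t_0$,*

$$
-\epsilon\ \le\ \Delta\ \le\ \int_0^{q_d}\sqrt{f''}-h_d+\epsilon , \tag{5}
$$

$$
-\beta_t\Delta-\epsilon\ \le\ S-S_c\ \le\ -\beta_d\Delta+\epsilon . \tag{6}
$$

*In particular, $\limsup_{t\to\infty}E(t)\le-U_c(\beta_f)+\epsilon$.*

The main statement is the first inequality in (5). Letting $\beta_f\to\infty$ gives (1).

## II. The dynamics

### A. Clones and mean-field equations

We use two standard inputs. The first is a uniform description of the landscape.

**(L)** For each $\epsilon>0$ there is $n_0$ such that, with probability tending to one, the following holds at all $\|z\|\le2$. The first three derivatives of $H/N$ are bounded in the norm $\|\cdot\|$. The spectral distribution of $\nabla^2H(z)$ is within $\epsilon$ of the semicircle law of radius $2\sqrt{f''(\|z\|^2)}$. At most $n_0$ eigenvalues exceed this radius by more than $\epsilon$.

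Indeed, at fixed $z$ the Hessian on $z^\perp$ is a GOE matrix. The two spectral statements fail with probabilities $e^{-cN^2}$ and $e^{-cn_0N\epsilon^2}$, small enough for a union bound over a net; see Ref. [11]. We condition on (L) throughout.

For the second input, write $x_0=W_0/\|W_0\|$, with $W$ a Brownian motion started at time $-1$. Let $\mathcal F_r$, for $r\ge-1$, contain $H$ and all the noise up to time $r$. *Clones* are copies $x^a$ of the dynamics that share $\mathcal F_r$ and are otherwise independent.

At fixed times, scalar products of clones, noises and gradients converge in probability. Their limits are computed from

$$
x^a_t=R(t,0)x^a_0+\int_0^tR(t,r)\,[\beta_r\eta(x^a_r)\,dr+\sqrt2\,dB^a_r], \tag{7}
$$

$$
\nabla H(z)=\eta(z)+\sum_a\alpha_a\int_0^t\beta_rf''(\langle z,x^a_r\rangle)R(t,r)\,x^a_r\,dr,\qquad z=\sum_a\alpha_ax^a_t, \tag{8}
$$

$$
\partial_tR(t,r)=-\mu_tR(t,r)+\beta_t\int_r^t\beta_sf''(C(t,s))R(t,s)R(s,r)\,ds . \tag{9}
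$$

Here $C(t,s)=\langle x_t,x_s\rangle$, $R$ is the response with $R(r,r)=1$, and $\mu_t=1+\beta_t\langle x_t,\nabla H(x_t)\rangle$. The coordinates of $\eta$ are independent centered Gaussian fields with covariance $f'(\langle z,z'\rangle)$, independent of the noise. Integrating (8) along a ray gives

$$
H(z)/N=\sum_a\alpha_a\int_0^t\beta_rf'(\langle z,x^a_r\rangle)R(t,r)\,dr . \tag{10}
$$

These are the usual generating-functional equations [14]. For clones and varying temperature they follow from state evolution (Ref. [15], Proposition 3.1), with the noise as side information. The form we need is the following. Suppose each query point $z_l$ is a linear combination of the noise and of earlier vectors $\eta_k$, with coefficients $a_{lk}$ for the latter. Then the vectors

$$
\eta_l=\nabla H(z_l)-\sum_{k<l}a_{lk}f''(\langle z_l,z_k\rangle)z_k
$$

are asymptotically Gaussian, with covariance $f'(\langle z_l,z_k\rangle)$. The Euler scheme for the clones has this form. By (L) and Gronwall's lemma, its error vanishes with the time step, uniformly in $N$.

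### B. The second law

The Fokker–Planck equation is $\partial_t\rho=-\nabla\cdot(\rho v)$, with $v=\beta_t\nabla H-\nabla\log\rho$ and spherical gradients. The entropy production rate is $\sigma=\mathbb E|v|^2/N$. Differentiating $\beta U+S$ gives

$$
\Phi(t):=\beta_tU+S=\int_0^t\dot\beta\,U\,dt'+D(t),\qquad D(t)=\int_0^t\sigma\ \ge0 . \tag{11}
$$

For a field $\phi$ linear in $H$, the Gibbs variational principle and Jensen's inequality give $NS+\mathbb E\phi(x_t)\le\frac12{\rm Var}\,\phi$. Take $\phi=(\beta+\theta)H$ or $\phi=\beta H+\theta\,x\cdot\nabla H$, and optimize over $\theta$. The deficit $K=\beta^2f(1)/2-\Phi$ then obeys

$$
K\ge\frac{(U-\beta f(1))^2}{2f(1)},\qquad K\ge\frac{(\mu-1-\beta^2f'(1))^2}{2\beta^2\,(f'(1)+f''(1))} . \tag{12}
$$

In particular, $D$ is bounded by a constant depending only on $f$ and $\beta_f$. Since $D$ is monotone, it converges at all times along a subsequence of $N$, and so does $S$.

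Call a sequence of coolings and times $t\to\infty$ *quiet at $\beta>0$* if, for every fixed $\tau$, the schedule tends to $\beta$ on $[t-\tau,t]$ and $D(t)-D(t-\tau)\to0$. Because $D$ is bounded, windows of length $\tau$ that produce more entropy than $\epsilon$ occur only for $t$ in a bounded set of length $O(\tau/\epsilon)$.

### C. The states visited

Define the *center* of the current state and its depth by

$$
m=\mathbb E[x_t\,|\,\mathcal F_{t-\tau}],\qquad h=\mathbb E\,H(m)/N .
$$

We write $\simeq$ for equality after taking $N\to\infty$, then the limit along a quiet sequence, and then $\tau\to\infty$. The use of small entropy production to obtain local equilibrium goes back to Ref. [16]; see also Ref. [17].

**Lemma 1.** *Along a subsequence of any quiet sequence, there is $q\in[0,1)$ such that $\|m\|^2\simeq q$ and*

$$
\mu\simeq G_\beta(q)+\beta^2f'(1),\qquad G_\beta(q')\ge G_\beta(q)\ \text{ for }q'\ge q, \tag{13}
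$$

$$
U\simeq h+\beta V(q),\qquad \nabla H(m)\simeq\lambda m,\qquad \lambda=\frac1{\beta(1-q)}+\beta(1-q)f''(q). \tag{14}
$$

*Proof.* On a fixed window we may freeze the schedule at $\beta$, with vanishing error. Integration by parts gives

$$
\tfrac d{dt}\mathbb E\,\phi=\mathbb E\,v\cdot\nabla\phi,\qquad \mathbb E\,\phi L\psi=-\mathbb E\,\nabla\phi\cdot\nabla\psi+\mathbb E\,\phi\,v\cdot\nabla\psi .
$$

Let $X_a(x)$ be the mean position at time $a$ of the dynamics started from $x$. By (L) and the Bakry–Émery gradient bound, $X_a$ is Lipschitz uniformly in $N$. Its derivative has mean normalized trace $R(t+a,t)$.

Put $F_t(a,b)=\mathbb E\langle X_a(x_t),X_b(x_t)\rangle$, and apply the two identities to the coordinates of $X_a$ and $X_b$. The quantities

$$
\partial_tF,\qquad(\partial_a-\partial_b)F,\qquad\partial_bF(0,b)+R(t+b,t)
$$

are all $O(\sqrt\sigma)$, and so is $\dot\mu$. These functions are equicontinuous on fixed windows. Along a subsequence, therefore, $\mu$ becomes constant, $F\to c(a+b)$, and $R(t,t-a)\to-c'(a)$, with $c(0)=1$.

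The kernel $c(a+b)$ is bounded and positive semidefinite. So $c$ is nonnegative and log-convex, and it decreases to a limit $q$, with $c'\to0$. In particular $\|m\|^2\to c(2\tau)\to q$.

Integrating (9) once gives

$$
1+c'(a)=\nu\,(1-c(a))+\beta^2\int_0^af'(c(a-b))\,|c'(b)|\,db,\qquad \nu=\mu-\beta^2f'(1).
$$

Letting $a\to\infty$ yields $q<1$ and $\nu=G_\beta(q)$. At finite $a$, the integral is at least $f'(c(a))(1-c(a))$, so $G_\beta(c(a))\ge\nu$. This proves (13).

Next set $s=t-\tau$, $m_r=\mathbb E[x_r|\mathcal F_s]$ and $C_s(t,r)=\langle m,m_r\rangle$. Apply (8) and (10) to the average of $n$ clones branching at $s$, and let $n\to\infty$. The average of the $\eta(x^a_t)$ differs from $\eta$ at the average by a vector of squared norm $O(1/n)$. For $r\le s$ we have $C_s=C$, so all earlier memory cancels:

$$
U-h=\int_s^t\beta_r\,[f'(C)-f'(C_s)](t,r)\,R(t,r)\,dr ,
$$

$$
\mathbb E[\nabla H(x_t)|\mathcal F_s]-\nabla H(m)=\int_s^t\beta_r\,[f''(C)-f''(C_s)](t,r)\,R(t,r)\,m_r\,dr .
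$$

With $r=t-a$, we have $C_s\to c(2\tau-a)$, which tends to $q$ uniformly in $a\le\tau$. At fixed $a$,

$$
\|m-m_r\|^2\to c(2\tau)-2c(2\tau-a)+c(2\tau-2a)\to0 .
$$

By dominated convergence with weight $|c'(a)|$, the two right sides tend to $\beta V(q)$ and to $\beta[f'(1)-f'(q)-(1-q)f''(q)]\,m$.

Finally, $\dot m_r=\beta\,\mathbb E[\nabla H(x_r)|\mathcal F_s]-\mu m_r$ is uniformly Hölder in $r$, while the increments of $m_r$ vanish. Hence $\beta\,\mathbb E[\nabla H(x_t)|\mathcal F_s]\simeq\mu m$. Inserting (13) gives (14). ∎

### D. The ancestors of a state

The *ancestors* of $m$ are the vectors $m^r=\mathbb E[x_t|\mathcal F_r]$ with $r\le t-\tau$. The *level* $\ell(r)=\lim\|m^r\|^2$ is the overlap of two clones branching at $r$. Since overlaps concentrate, $\langle m^r,m^{r'}\rangle\to\ell(\min(r,r'))$.

By (7), the two-clone overlap solves a Volterra equation with nonlinearity $f'$. Its source is continuous in $r$ and vanishes at $r=-1$. As $f'(0)=0$, Gronwall's lemma shows that $\ell$ is continuous and $\ell(-1)=0$. Thus the center has ancestors at every level below its own.

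The next lemma adapts the branching argument of Huang and Sellke [12]. Its second part is a finite-temperature analogue of their result that stable optima cannot be found [18].

**Lemma 2.** *(a) For $r<r'$,*

$$
\lim\tfrac1N\mathbb E\,[H(m^{r'})-H(m^r)]\le\int_{\ell(r)}^{\ell(r')}\sqrt{f''}. \tag{15}
$$

*(b) In Lemma 1, either $q=0$ or $f''(q)(1-q)^2=T^2$. If $\beta>\beta_d$, then $q=q_m(\beta)$.*

*Proof.* Let $d=m^{r'}-m^r$ and $\Delta\ell=\ell(r')-\ell(r)$. Given $\mathcal F_r$, the vector $d$ is centered. Its covariance is dominated by $\Xi={\rm Cov}(x_t|\mathcal F_r)$.

For two clones, $\langle x^1_t-m^r,x^2_t-m^r\rangle\to0$. Hence $\mathbb E\,{\rm tr}\,\Xi^2=o(N^2)$, and $\Xi$ has operator norm $o(N)$. The $n_0$ exceptional eigenvalues in (L) are then negligible, and

$$
\lim\mathbb E\langle d,\nabla^2H(m^r)\,d\rangle\le2\sqrt{f''(\ell(r))}\,\Delta\ell . \tag{16}
$$

In the Taylor expansion of $H$ about $m^r$, the linear term has mean zero and the remainder is $O(N\Delta\ell^{3/2})$. Summing over a fine partition gives (a).

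For (b), suppose $q>0$ and take $m^{r'}=m$. By (14), $\mathbb E\langle\nabla H(m),d\rangle\simeq\lambda\,\Delta\ell$. Expanding the gradient about $m^r$ and using (16), the same quantity is at most $2\sqrt{f''(q)}\,\Delta\ell+O(\Delta\ell^{3/2})$. So $\lambda\le2\sqrt{f''(q)}$. By the form of $\lambda$, this forces $\beta(1-q)\sqrt{f''(q)}=1$.

If $\beta>\beta_d$ and $q<q_d$, then (2) at $\beta_d$ gives

$$
G_\beta(q)-G_\beta(q_d)\ge(\beta^2-\beta_d^2)\,[f'(q_d)-f'(q)]>0 ,
$$

contradicting (13). Hence $q\ge q_d$, and $q=q_m$. ∎

## III. The constrained complexity

The second law alone would allow the system to trade depth for entropy, by moving to shallower and more numerous states. We now limit that trade. Counting all marginal states would give a weaker bound, so we count only those whose ancestors obey (15).

**Proposition.** *Assume (C). Along any quiet sequence at $\beta>\beta_d$,*

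$$
\limsup\,(S+\beta_dU)\le S_c(\beta)+\beta_dU_c(\beta). \tag{17}
$$

*Proof.* Here $q=q_m(\beta)$ and $\lambda=2/\chi(q)$.

*Blurring the center.* Let $A$ be the matrix $\lambda-\nabla^2H(m)$ with all eigenvalues below $\kappa$ raised to $\kappa$. With $\omega$ an independent standard Gaussian vector, set

$$
u=m+\delta A^{-1}\omega .
$$

Below, $o(1)$ vanishes when the limits defining $\simeq$ are followed by $\delta\to0$ and then $\kappa\to0$.

By (L), all but boundedly many eigenvalues of $(\lambda-\nabla^2H(m))A^{-1}$ lie in $[-1,1]$. A Taylor expansion of the gradient, (14) and the semicircle law give

$$
\|u-m\|=O(\delta/\kappa),\qquad\|\nabla H(u)-\lambda u\|^2\le\delta^2(1+o(1)),
$$

$$
\tfrac1N\log\det A=\tfrac12-\log\chi(q)+o(1). \tag{18}
$$

Define the complexity as the mutual information $\Sigma=I(\mathcal F_{t-\tau};u\,|\,H)/N$. Let $S_u$ be the entropy density of $x_t$ given $(H,u)$. Since $u$ and $x_t$ are independent given $\mathcal F_{t-\tau}$,

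$$
S\le\Sigma+S_u .
$$

*Entropy inside a state.* We use many replicas, as in Ref. [19]. Draw $n$ independent copies $x^a$ of $x_t$ given $(H,u)$, each with its own past. Each center lies within $O(\delta/\kappa)$ of $u$, and the fluctuation about it has covariance $o(N)$. So $\langle x^a,u\rangle$ and $\langle x^a,x^b\rangle$, for $a\ne b$, equal $q+O(\delta/\kappa)$ with high probability.

Consider

$$
\phi=\beta\sum_a\big[H(x^a)-H(u)-\nabla H(u)\cdot(x^a-u)\big].
$$

Its mean is $nN\beta\,[U-h+o(1)]$. At fixed points with the overlaps above, it is Gaussian with variance $N[n\beta^2V(q)+O(n^2\delta/\kappa)]$. Each $x^a$ lies in a band of relative volume $(1-q)^{N/2}e^{o(1)N}$.

The joint law of $(H,u,x^1,\dots,x^n)$ has relative entropy $I(u;H)-nNS_u$ with respect to the law that makes all these variables independent and the $x^a$ uniform. The variational principle, applied to $\phi$ on the overlap event, therefore gives

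$$
S_u+\beta(U-h)\le\tfrac12\log(1-q)+\tfrac12\beta^2V(q)+\frac{I(u;H)}{nN}+O(n\delta/\kappa)+o(1).
$$

The blur ensures $I(u;H)=O(N\log(1/\delta))$. Taking $n\approx\delta^{-1/2}$ and using (14),

$$
S\le\Sigma+\tfrac12\log(1-q)-\tfrac12\beta^2V(q)+o(1). \tag{19}
$$

*Number of states.* Choose levels $q_0=0$ and $q_d=q_1<\dots<q_n=q$, where $n$ now denotes the number of levels. Let $m_j$ be an ancestor at level $q_j$, with $m_n=m$, and let $h_j=\mathbb E H(m_j)/N$.

Let $\hat\chi$ be the piecewise linear function taking the values $\chi_0=\beta_d$ and $\chi_j=\chi(q_j)$ at these levels, and put $\hat\zeta=-\hat\chi'$. On $[0,q_d]$ we have $\hat\chi(s)=\beta_d(1-s)$.

By (C) and $\zeta(q_d)\le\beta_d$, the function $\hat\zeta$ is nonincreasing. Let $w_j\ge0$ be its downward jump at $q_j$, with $w_n=\hat\zeta(q^-)$, so that $\sum_jw_j=\beta_d$. The Appendix proves

$$
\Sigma+\sum_jw_jh_j\ \le\ \mathcal A+o(1),\qquad\mathcal A=\frac12\int_0^q\hat\zeta\,\Big(f''\hat\chi+\frac1{\hat\chi}\Big)ds , \tag{20}
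$$

where the mesh of the levels is sent to zero last. In that limit,

$$
\mathcal A\to\Sigma_d+\beta_dh_d+\int_{q_d}^q\zeta\sqrt{f''}.
$$

On the other hand, (15) gives

$$
\sum_jw_jh_j\ \ge\ \beta_dh-\int_{q_d}^q(\beta_d-\hat\zeta)\sqrt{f''}-o(1).
$$

Combining these,

$$
\Sigma+\beta_dh\ \le\ \Sigma_d+\beta_d\,h_c(q)+o(1). \tag{21}
$$

Equations (14), (19) and (21) yield (17). ∎

## IV. The cooling

We now prove the Theorem. It suffices to consider an arbitrary sequence of coolings with $\gamma\to0$, and we may pass to subsequences.

Label each inverse temperature $b$ by the first time it is reached. Along a subsequence, $U$ converges weakly to a bounded function $\bar U(b)$, and $D$ converges pointwise to $\bar D(b)\ge0$. By (11), $\Phi$ converges to $\bar\Phi=\int_0^b\bar U+\bar D$, and $K$ to $\bar K=b^2f(1)/2-\bar\Phi$.

The times whose window produces more entropy than $\epsilon$ cover a set of $b$ of measure $O(\gamma\tau/\epsilon)$. So an inequality that is linear in $U$ and holds along quiet sequences passes to the limit for almost every $b$.

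### A. The case $T\ge T_d$

Fix $b_1<\beta_d$ and consider a quiet sequence at $b\le b_1$. If $q=0$, then $U\to bf(1)$ by (14).

Otherwise Lemma 2 gives $f''(q)\ge T_d^2$, so $q$ is bounded away from zero. Then (2), (13) and the second inequality in (12) give $K\ge K_0$, for some $K_0>0$ depending only on $f$ and $b_1$. Thus $\bar U=bf(1)$ almost everywhere on the set where $\bar K<K_0$.

Now

$$
0\le\bar K(b)=\int_0^b\big(b'f(1)-\bar U\big)\,db'-\bar D(b).
$$

This function starts at zero and can grow only at a bounded rate. It cannot grow at all while it is below $K_0$. Hence $\bar K=\bar D=0$ on $[0,\beta_d]$, and (12) gives part (i).

The bounded growth rate also gives $\bar K=O(b-\beta_d)$ above $\beta_d$. By (12),

$$
\bar U-U_c=O\big(\sqrt{b-\beta_d}\,\big)\qquad\text{as }b\downarrow\beta_d . \tag{22}
$$

### B. The case $T<T_d$

Let $Y(b)=\int_{\beta_d}^b(\bar U-U_c)$. Using (4), inequality (17) becomes

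$$
Y+\bar D\ \le\ (b-\beta_d)\,Y'\qquad\text{almost everywhere.}
$$

Since $\bar D\ge0$, the ratio $Y/(b-\beta_d)$ is nondecreasing. By (22) it starts from zero. Therefore $Y\ge0$.

By (11) and (4), it follows that $\Phi(t)\ge\beta_tU_c+S_c-o(1)$, uniformly in $t$. This is the first inequality in (6).

By compactness, (17) holds up to a prescribed error whenever $\beta_t$ is bounded away from $\beta_d$, the rate is small, and a long enough window produces little enough entropy. This excludes a bounded set of times whose length does not depend on the schedule. At the other times we obtain the second inequality in (6).

The two inequalities together give $(\beta_t-\beta_d)\Delta\ge-o(1)$, which is the lower bound in (5). For the upper bound, apply (15) from $r=-1$. This gives $h\le\int_0^{q_m}\sqrt{f''}$, while $\Delta\simeq h-h_c(q_m)$.

For $\beta_t$ close to $\beta_d$, all the claims follow from (12), since $K$ is small there. This completes the proof. ∎

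### C. Comparison with the quench

The threshold energy is that of the aging solution of Ref. [1] with $q_0=\tilde p=0$. It is given by

$$
U_{\rm th}=h_{\rm th}(q_m)+\beta V(q_m),\qquad h_{\rm th}=\chi f'+yf,\qquad y=\chi\,\Big(\frac{f''}{f'}-\frac1q\Big).
$$

One checks that $y(q_d)=\beta_d$, $h_{\rm th}(q_d)=h_d$, and $y'=-(y-\zeta)(f''/f'+1/q)$. Differentiating $h_c-h_{\rm th}$ then gives

$$
U_c-U_{\rm th}=\int_{q_d}^{q_m}(y-\zeta)\,\frac{ff''+ff'/q-f'^2}{f'}\,dq . \tag{23}
$$

The fraction is proportional to the variance of $p$ under the weights $c_p^2q^p$. It is positive unless the model is pure.

The difference $y-\zeta$ starts nonnegative and satisfies

$$
(y-\zeta)'=-(y-\zeta)(f''/f'+1/q)+\chi'' .
$$

Here $\chi''\ge0$ has only isolated zeros, so $y>\zeta$ for $q>q_d$. **For every non-pure mixture satisfying (C), slow cooling therefore ends strictly below the threshold at every $T<T_d$, by at least the amount (23).**

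For $f=(q^3+q^4)/2$ one has $q_d=(1+\sqrt{37})/12$, and the integrals are elementary. At zero temperature,

$$
E_{\rm th}=-\tfrac{71}{42}\approx-1.6905,\qquad -U_c\approx-1.6964,\qquad E_{\rm alg}\approx-1.6995 .
$$

Plain annealing thus closes about two thirds, at least, of the gap between the threshold and the algorithmic energy.

The gain need not be small. Take $f=\frac25q^3+q^p$ with $p\to\infty$. Then $q_d\approx1-1/p$ and $T_d^2\to1/e$. On $[q_d,1]$ we have $\chi\approx e^{p(1-q)/2}/p$, so (C) holds for large $p$. At zero temperature $U_{\rm th}\to2.4$, whereas $U_c\to2+\frac25\sqrt e\approx2.66$.

Ref. [9] predicts that a quench to $T=0$ reaches the threshold in the $(3+s)$ models with $s<10$. In the models covered here, our bound lies strictly below that prediction. The quench value itself is not proved in this paper.

### D. When the bound is attained

In a pure model $h_{\rm th}'=\sqrt{f''}$, so the two sides of (5) coincide as $\epsilon\to0$.

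In a mixed model, (6) shows that $\Delta$ vanishes if and only if $S=S_c$. Any further gain $\Delta$ in energy must be paid for by a loss of entropy between $\beta_d\Delta$ and $\beta\Delta$.

There is also a geometric sufficient condition. Let $t_1$ be a quiet time just below $T_d$. Suppose that the ancestor $\mathbb E[x_t|\mathcal F_{t_1}]$ of the final state coincides with the center at time $t_1$. Then (15) gives $\Delta(t)\le\Delta(t_1)+o(1)$, and $\Delta(t_1)$ vanishes as $\beta_{t_1}\downarrow\beta_d$. So the bound is attained unless the cooling displaces the state selected at $T_d$.

## V. Summary and perspectives

We have analyzed the full cooling protocol of the spherical multi-$p$-spin model, without assuming a form for the aging regime. Under condition (C) we have shown the following.

(i) Slow cooling follows the equilibrium energy and entropy down to $T_d$, as Ref. [1] had to assume, and below $T_d$ it reaches at least the explicit curve (3).

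(ii) The reachable marginal states obey the complexity bound (21), which is an equality on that curve.

(iii) In every non-pure model the curve lies below the threshold, by the explicit amount (23).

We expect (3) to be the exact cooling curve for weak mixtures, but this remains a conjecture. A proof would have to show that the state selected at $T_d$ is not rearranged. Removing (C) would require ancestors with negative weights, which the comparison in the Appendix does not allow.

## Appendix: The constrained complexity via a chain of ancestors

We prove (20). The argument is an entropic form of the Kac–Rice count [20], combined with a Gaussian comparison for the ancestors. Write $f_j'=f'(q_j)$ and $\theta=\chi_n/q$. Levels with $w_j=0$ may be dropped.

**The first moment.** Fix $u$ with $\|u\|^2=q$. Let $g$ be the part of $\nabla H(u)$ orthogonal to $u$; its coordinates have variance $f_n'$. On chains $z=(z_1,\dots,z_n)$ with $z_n=u$ and $\langle z_i,z_j\rangle=q_{i\wedge j}$, define

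$$
X(z)=\sum_jw_j\Big[H(z_j)-\frac{f_j'}{f_n'}\,g\cdot z_j\Big]+\theta\,u\cdot\nabla H(u).
$$

This Gaussian process is independent of $g$. Set

$$
\mathcal W(u)=-\frac{|g|^2}{2\delta^2}+\max_zX(z),\qquad\Lambda=\tfrac1N\log\mathbb E\,e^{\max X}.
$$

We extend these definitions to a thin shell by rescaling the levels, which changes the estimates below by $o(1)$.

The blurred center lies in this shell with high probability, and its ancestors are within $o(1)$ of an admissible chain. Since $\theta\lambda q=2$, (18) gives

$$
\mathbb E\,\mathcal W(u)/N\ge-\tfrac12+\sum_jw_jh_j+2-o(1).
$$

The differential entropy of $u$ given $H$ is at most $\log\int\mathbb E\,e^{\mathcal W}du-\mathbb E\,\mathcal W(u)+o(N)$, with the integral taken over the shell. The exceptional event contributes $o(N)$, because $u$ has bounded moments. The volume of the shell and the Gaussian integral over $g$ give

$$
\tfrac1N\log\int\mathbb E\,e^{\mathcal W}du\le\tfrac12\log\frac{2\pi e\,q\,\delta^2}{f_n'}+\Lambda+o(1).
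$$

The entropy of $u$ given $\mathcal F_{t-\tau}$ is $\frac N2\log(2\pi e\delta^2)-\mathbb E\log\det A$. Subtracting it and using (18),

$$
\Sigma+\sum_jw_jh_j\le\tfrac12\log\frac q{f_n'\chi_n^2}-1+\Lambda+o(1). \tag{A1}
$$

**The comparison.** Define

$$
B_{ij}=q_{i\wedge j}-\frac{q_iq_j}q,\qquad\Gamma_{ij}=f'_{i\wedge j}-\frac{f_i'f_j'}{f_n'} .
$$

Both vanish if an index equals $n$, and we regard them as matrices on $i,j<n$. Put $M_{ij}=w_iw_j\Gamma_{ij}$. Let $X'(z)=\sum_{j<n}w_j\,g_j\cdot z_j$, where the $g_j$ are Gaussian vectors in $u^\perp$ whose coordinates have covariance $\Gamma$.

Two chains ending at $u$ have overlaps

$$
Q'_{ij}=\langle z_i,z'_j\rangle\ge\frac{q_iq_j-\sqrt{q_iq_j(q-q_i)(q-q_j)}}q\ge0 ,
$$

because $q_i,q_j\ge\frac12$. The function $f$ is convex on $[0,1]$ and the weights are nonnegative. Hence

$$
\mathbb E\,(X(z)-X(z'))^2\le2N\sum_{i,j<n}M_{ij}\,(q_{i\wedge j}-Q'_{ij})=\mathbb E\,(X'(z)-X'(z'))^2 .
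$$

Both processes have constant variance, with ${\rm Var}\,X'=N\,{\rm tr}\,MB$. Equalize the variances by adding an independent Gaussian constant to one of them. Slepian's lemma then gives

$$
N\Lambda\le\tfrac12{\rm Var}\,X-\tfrac N2{\rm tr}\,MB+\log\mathbb E\,e^{\max X'}.
$$

The maximum of $X'$ is $\sqrt N$ times the nuclear norm of $B^{1/2}M^{1/2}Z$, with $Z$ a standard Gaussian matrix. Its law is therefore symmetric in $B$ and $M$. After exchanging them, it is the maximum of ${\rm tr}\,PQ^{\sf T}$ over $QQ^{\sf T}=NM$, where the columns of $P$ are independent Gaussians with covariance $B$.

Let $\Theta={\rm diag}(w_j/\chi_j)$ and $\Pi=B+\Theta^{-1}$. Then

$$
{\rm tr}\,PQ^{\sf T}\le\tfrac12{\rm tr}\,P^{\sf T}\Pi^{-1}P+\tfrac N2{\rm tr}\,\Pi M .
$$

Integrating over $P$, we obtain

$$
2\Lambda\le\tfrac1N{\rm Var}\,X+\sum_jw_j\chi_j\Gamma_{jj}+\log\det(1+B\Theta). \tag{A2}
$$

With $\Omega=\sum_jw_jq_jf_j'$, a direct computation gives

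$$
\tfrac1N{\rm Var}\,X=\sum_{ij}w_iw_jf(q_{i\wedge j})-\frac1{f_n'}\sum_{ij}w_iw_jf_i'f_j'B_{ij}+2\theta\Omega+\frac{\chi_n^2f_n'}q+1 . \tag{A3}
$$

**The evaluation.** Let $k(s)=\int_0^s\hat\chi^{-2}$. The definition of $T_d$ gives

$$
k(q_d)=\frac{q_d}{\beta_d^2(1-q_d)}=f'(q_d).
$$

Since $\chi^{-2}=f''$, it follows that $k(q_j)-f_j'\to0$ uniformly as the mesh vanishes. The weights have bounded sum, so we may identify $k(q_j)$ with $f_j'$ at a cost $o(1)$.

The function $\psi=\hat\chi\,k$ is piecewise linear. It satisfies $\psi(0)=0$, $\psi'(0)=1/\chi_0$ and $\psi'(q^-)=1/\chi_n-w_nf_n'$. At each interior level its slope jumps by $w_jf_j'=\Theta_{jj}\psi(q_j)$.

The matrix $B$ is the Dirichlet Green function of $-d^2/ds^2$ on $[0,q]$, evaluated at the levels. Therefore

$$
\sum_jB_{ij}w_jf_j'=\frac{q_i}q\,\psi(q)-\psi(q_i),\qquad\Omega=\frac q{\chi_n}-\psi(q),\qquad\det(1+B\Theta)=\frac{\chi_0\,\psi(q)}q .
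$$

The second identity is an integration by parts. The third is the three-term recursion for the determinant of the tridiagonal matrix $B^{-1}+\Theta$.

Using $\psi(q_j)=\chi_jf_j'$, the first two identities give

$$
\frac1{f_n'}\Big[\sum_{ij}w_iw_jf_i'f_j'B_{ij}+\sum_jw_j\chi_jf_j'^2\Big]=\theta\Omega=1-\frac{\chi_n^2f_n'}q .
$$

Substituting into (A1)–(A3), the constant terms cancel and we are left with

$$
\Sigma+\sum_jw_jh_j\le\frac12\sum_{ij}w_iw_jf(q_{i\wedge j})+\frac12\sum_jw_j\chi_jf_j'+\frac12\log\frac{\chi_0}{\chi_n}+o(1).
$$

The three terms equal $\frac12\int\hat\zeta^2f'$, $\frac12\int\hat\zeta\,(\hat\chi f')'$ and $\frac12\int\hat\zeta/\hat\chi$, with all integrals over $[0,q]$. Their sum is $\mathcal A$, which proves (20). ∎
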